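\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cS}{{\cal S}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cE}{{\cal E}}
\newcommand{\eps}{\varepsilon}
\title{SPACE-TIME PLATE OF PRESCRIBED GEOMETRY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The equilibrium equations of space-time, regarded as a 4-dimensional plate with $N$ extra dimensions, are known to be more general than the Einstein equations. We find how much more general they are. For their exact nonlinear (Regge--Teitelboim) form, every analytic metric with nondegenerate indefinite total stress is reproduced by an equilibrium state, together with its first $k$ time derivatives, on a piece of a non-characteristic space-like hypersurface. For odd $k\ge5$ it suffices to have $N=3k+1$ space-like extra dimensions, and this number is the least possible for states with a non-characteristic Cauchy problem. For Kokarev's equations with generic elastic constants, every conserved analytic stress is reproduced in the same sense, and the least $N$ is $3k/2+O(1)$.
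\end{abstract}

\section{Introduction}\label{intro}

In the works \cite{kok1,kok2} Kokarev described space-time as a {\it 4-dimensional elastic plate} in a flat space of $N+4$ dimensions. In \cite{kok2} he derived its equilibrium equations under strong bending and compared them with general relativity (GR). The comparison showed that the Einstein equations single out the states without total stress, while equilibrium permits stressed states too. It was left open which geometries the stressed states can have.

The same question arises in the embedding theory of Regge and Teitelboim \cite{rt,dpr,pav}, where stressed states are called {\it extra solutions}. Several conditions that exclude them are known: Einstein constraints on the initial data \cite{pf}, freeness of the embedding \cite{bdb,wil}, and certain combinations of symmetry and asymptotic flatness \cite{sp}. Extra solutions have also been constructed in symmetric cases and studied as a dark component of matter \cite{dav,est,zp}. Their canonical structure and the number of free functions are treated in \cite{kd,est}. We know of no earlier result on the whole set of metrics which these solutions induce.

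The present paper gives the following answer: {\it on an open set of geometries, equilibrium imposes no local law on the metric other than a limit on its number of free functions. Any finite number of time derivatives of the metric can be prescribed at will on an initial hypersurface, and each further derivative costs three extra dimensions.} This is an analogue, for plates in equilibrium, of the Janet--Cartan--Friedman embedding theorem \cite{fried}. That theorem prescribes the metric without any equilibrium equation, and the same is true of the results on the von K\'arm\'an strain in \cite{lew}. Minimal isometric embeddings of special Riemannian metrics were studied in \cite{il}.

Several tools are borrowed. Spirals, and the integration by parts in the linearized embedding problem, are due to Nash \cite{nash}. Products of null waves go back to Calder\'on \cite{cal}. Weighted systems and their majorants come from \cite{dn,gkl,wag}, and the Newton scheme for analytic embeddings from \cite{jac}. The versions we need are proved below. The only existence theorem for differential equations taken from outside is that of Cauchy and Kovalevskaya.

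Notation is fixed in Sec.~\ref{task}, and the equations are recalled in Sec.~\ref{prev}.

In Sec.~\ref{main} the two main statements are formulated.

Secs.~\ref{flat}--\ref{exact} contain the construction for the exact equations, and Sec.~\ref{poisson} carries it over to other elastic constants.

In Sec.~\ref{nec} the number of extra dimensions is bounded from below.

The Conclusion discusses the meaning and the limits of the result. Two auxiliary existence proofs are placed in the Appendix.

\section{Setting of the problem}\label{task}

Let $M_{1,N+3}$ be Minkowski space with one time and signature $(-,+,\dots,+)$.\footnote{The opposite signature, used in \cite{kok2}, changes only the signs of constants below.} Its scalar product is denoted by a dot, and $\theta$ is the metric of $M_{1,3}$. A state of the plate is an immersion $X$ of a 4-dimensional region, with Lorentzian induced metric
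$$
(g_X)_{\mu\nu}=\partial_\mu X\cdot\partial_\nu X .
$$
The normal part of $\partial_\mu\partial_\nu X$ is the second fundamental form $K_{\mu\nu}$. It determines the curvature by the Gauss equation
\begin{equation}\label{gauss}
R_{\mu\alpha\nu\beta}=K_{\mu\nu}\cdot K_{\alpha\beta}-K_{\mu\beta}\cdot K_{\alpha\nu}.
\end{equation}
We write $a\odot a'=\frac12(a\otimes a'+a'\otimes a)$ and $a^2=a\otimes a$.

All considerations are local near a point $p$ of an analytic space-like hypersurface $\Sigma$. The coordinates $(t=x^0,x^1,x^2,x^3)$ are chosen so that $p=0$ and $\Sigma=\{t=0\}$. The symbol $\partial_j$ denotes a derivative along $\Sigma$. For a fixed integer $k$ we put
$$
f\equiv f'\quad\mbox{if}\quad f-f'=O(t^{k+1})\ \mbox{near } p .
$$
Thus $f\equiv f'$ means that $f$ and $f'$ agree, with $k$ time derivatives, at {\it every} point of an open piece of $\Sigma$.

\section{Previous results}\label{prev}

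Let $\xi$ and $w=(w^1,\dots,w^N)$ be the tangent and normal displacements. In the absence of external forces, the general equilibrium equations (29), (30) of \cite{kok2} read
\begin{equation}\label{kok}
D_m\Box^2w^m=H_N\,\sigma^{\alpha\beta}\partial_\alpha\partial_\beta w^m,\qquad
\partial_\beta\sigma^{\alpha\beta}=0,
\end{equation}
\begin{equation}\label{hooke}
\sigma=2\mu\cD+\lambda\,\theta\,{\rm tr}\,\cD,\qquad
2\cD_{\alpha\beta}=\partial_\alpha\xi_\beta+\partial_\beta\xi_\alpha+\partial_\alpha w\cdot\partial_\beta w .
\end{equation}
Here $\lambda,\mu$ are the Lam\'e coefficients, $H_N$ is the product of the thicknesses, and $D_m$ are the stiffnesses. The strain $\cD$ is assumed small in the derivation.

For Poisson coefficient $\sigma_P=1/2$ all $D_m$ vanish, and the bending energy is identified in \cite{kok2} with the Hilbert action. In this case we drop all smallness assumptions and take
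$$
I=\int\Bigl(\frac b2R-\tau+{\cal L}(g,q,\partial q)\Bigr)\sqrt{-g}\,d^4x,\qquad g=g_X .
$$
The constant $b$ is the inverse gravitational constant and $\tau$ is a tension (cosmological term). Either may vanish. The matter consists of finitely many scalar fields $q$, possibly none, with an analytic covariant Lagrangian. The stretching energy of \cite{kok2} is of this type, with $q$ the coordinates of a point on the unstrained plate.

The {\it total stress} is
$$
S^{\mu\nu}=T^{\mu\nu}-b\,G^{\mu\nu}-\tau g^{\mu\nu}.
$$
Variation over $X$ gives $\partial_\mu(\sqrt{-g}\,S^{\mu\nu}\partial_\nu X)=0$. The tangent part of this equation, ${\rm div}\,S=0$, follows from the equations for $q$. There remain the Regge--Teitelboim equations \cite{rt}
\begin{equation}\label{rt}
S^{\mu\nu}K_{\mu\nu}=0,\qquad \delta I/\delta q=0 .
\end{equation}
The Einstein equations are $S=0$.

By (\ref{gauss}), the first equation in (\ref{rt}) is of second order in $X$. Take an orthonormal tangent frame with $e_0$ normal to $\Sigma$, and an orthonormal normal frame. Let $K^m_\Sigma$ be the restriction to $\Sigma$ of the $m$-th component of $K$. Then $K_{00}$ does not enter $G^{0\mu}$, and it enters the spatial part of $G$ through $K_{00}\cdot(g\,{\rm tr}K_\Sigma-K_\Sigma)$. So the equation is affine in $K_{00}$, with matrix
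\begin{equation}\label{M}
M^{mn}=S^{00}\delta^{mn}-b\,Q(K_\Sigma^m,K_\Sigma^n),\qquad
Q(A,A')={\rm tr}A\,{\rm tr}A'-{\rm tr}(AA').
\end{equation}
The form $Q$ is nondegenerate on symmetric $3\times3$ matrices. We call a state {\it regular} if $\det M\neq0$ at $p$, that is, if $\Sigma$ is non-characteristic for its evolution.

\section{Generality of the equilibrium equations}\label{main}

Let $g$ be an analytic Lorentzian metric, and let $q$ be an analytic solution of the matter equations on the background $g$. We call the pair {\it admissible} if at $p$

1) the matter equations have an invertible matrix in front of $\partial_t^2q$;

2) the form $S^{\mu\nu}$ is nondegenerate and indefinite, and $S^{00}\ne0$.

\noindent No equation is imposed on $g$.

\begin{theorem}\label{th1}
{\rm (i)} Let $k\ge5$ be odd and $N\ge3k+1$. For every admissible pair $(g,q)$, equations (\ref{rt}) have a regular analytic solution $(X,q')$ in $M_{1,N+3}$ with $g_X\equiv g$ and $q'\equiv q$.

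{\rm (ii)} Let $k\ge2$ and $N\le3k$. Let matter be absent and $(b,\tau)\ne(0,0)$. Then there is an admissible metric $g$ such that no regular $C^\infty$ solution has $g_X\equiv g$.
\end{theorem}

For even $k\ge4$ the least $N$ therefore lies between $3k+1$ and $3k+4$.

In the case $b=0$, $\tau\ne0$ without matter, every metric is admissible and every state is regular. The theorem then becomes purely geometric: {\it for odd $k\ge5$, the least codimension in which time-like minimal submanifolds of Minkowski space reproduce every analytic Lorentzian 4-metric to order $k$ along $\Sigma$ is $3k+1$.}

\begin{theorem}\label{th2}
Let $\mu$, $\lambda+2\mu$, $\mu+2\lambda$ and all $D_m$ be nonzero.

{\rm (i)} Let $k=4r-1$ with $r\ge2$, and let $N\ge3(k+1)/2$. For every analytic symmetric $\sigma_*$ with $\partial_\beta\sigma_*^{\alpha\beta}=0$, equations (\ref{kok}), (\ref{hooke}) have an analytic solution with $\sigma\equiv\sigma_*$.

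{\rm (ii)} For any $k$ and $N<(3k+1)/2$ there is such a $\sigma_*$ for which no $C^\infty$ solution has $\sigma\equiv\sigma_*$.
\end{theorem}

For $k=4r-1$ the two bounds differ by one. In both existence proofs it is enough to take the smallest stated $N$, since further components of the solution can be put equal to zero.

\section{Conservation law and the flat stressed plate}\label{flat}

We begin the proof of Theorem \ref{th1}(i). Put $k=2r-1$, so that $r\ge3$ and $N=6r-2$. Compute the density $\cS=\sqrt{-g}\,S$ from the given pair and keep it fixed. Our first goal is to solve the auxiliary problem
\begin{equation}\label{aux}
LX=0,\qquad g_X\equiv g,\qquad\mbox{where}\quad L=\partial_\mu\cS^{\mu\nu}\partial_\nu .
\end{equation}

For a symmetric tensor $h$ define
$$
B(h)_\lambda=\partial_\mu(\cS^{\mu\nu}h_{\nu\lambda})-\tfrac12\cS^{\mu\nu}\partial_\lambda h_{\mu\nu}.
$$
The conservation law ${\rm div}\,S=0$ says that $B(g)=0$. Direct differentiation gives, for functions $u,v$ and a covector $Y$,
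\begin{align}
B(2\,du\odot dv)&=(Lu)\,dv+(Lv)\,du,\label{B1}\\
B(2\,\partial\odot Y)_\lambda&=\cS^{\mu\nu}\partial_\mu\partial_\nu Y_\lambda+\mbox{terms of first order in }Y.\label{B2}
\end{align}
In particular, {\it if $LX=0$, then the error $h=g-g_X$ is conserved: $B(h)=0$.}

Replace $g(x),\cS(x)$ by $g(\eps x),\cS(\eps x)$. This preserves $B(g)=0$. A solution $X$ of the rescaled problem gives the solution $\eps X(x/\eps)$ of the original one. For $\eps=0$ the data are constant tensors $g_0,\cS_0$, and we now solve this case explicitly.

After a linear change of $x^1,x^2,x^3$, the form $\cS_0$ is nondegenerate on the plane spanned by $dt$ and $dx^1$. This plane then contains two distinct, possibly complex, $\cS_0$-null covectors
$$
\zeta_\pm=\omega_\pm dt+dx^1 .
$$
The next two lemmas are proved in the Appendix.

\begin{lemma}\label{dir}
There are real $\cS_0$-null covectors $a_1,\dots,a_6$ with these properties.

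{\rm (a)} The numbers $z_i^\pm=2\cS_0(a_i,\zeta_\pm)$ are nonzero.

{\rm (b)} For each $\zeta\in\{\zeta_+,\zeta_-,dt\}$, the squares $a_i^2$ form a basis of the symmetric tensors modulo tensors of the form $\zeta\odot Y$.

{\rm (c)} The linear system
$$
dt\odot Z=\zeta_+\odot Y^++\sum_{i=1}^4f_i^+a_i^2=\zeta_-\odot Y^-+\sum_{i=1}^4f_i^-a_i^2
$$
for $Z,Y^\pm,f_i^\pm$ has only the zero solution.
\end{lemma}

\begin{lemma}\label{curve}
For every $n\ge2$ there is an analytic unit-speed curve $\gamma(u)$ in Euclidean $\mathbb R^n$ with two properties. The $n$ components of $\gamma''$ have nonzero Wronskian at $u=0$. So do the $2n$ components of $(\gamma'',u\gamma'')$.
\end{lemma}

Take such curves $\gamma_1,\dots,\gamma_4$ in $\mathbb R^r$ and $\gamma_5,\gamma_6$ in $\mathbb R^{r-1}$. Their dimensions add up to $N$. Fix $\delta>0$ so small that $g_0-\delta^2\sum a_i^2$ is Lorentzian, and let $\ell$ be a linear map onto $M_{1,3}$ which induces this metric. Then
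\begin{equation}\label{X0}
X_0(x)=\bigl(\ell x,\ \delta\gamma_1(a_1(x)),\dots,\delta\gamma_6(a_6(x))\bigr)
\end{equation}
induces $g_0$. It satisfies $LX_0=0$ for $\eps=0$, because the $a_i$ are null. So $X_0$ is an intrinsically flat plate under the constant stress $\cS_0$, corrugated in six directions.

\section{Linearized problem}\label{lin}

We work with formal series in $t$ whose coefficients are analytic on $\Sigma$. For a series $f$ define the pairs
$$
J_lf=\bigl(L^lf,\ \partial_tL^lf\bigr)\big|_\Sigma,\qquad l=0,1,\dots
$$
Tensors are treated componentwise. Since $\cS^{00}\neq0$, the first $n$ pairs and the first $2n$ Taylor coefficients of $f$ are related by an invertible triangular differential substitution.

A solution of $LX=0$ is determined by its Cauchy data $U=J_0X$. Hence (\ref{aux}) is a system of differential equations on $\Sigma$, quadratic in $U$:
\begin{equation}\label{E}
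\cE_\eps(U):=\bigl(J_l(g_X-g)\bigr)_{0\le l<r}=0 .
\end{equation}
Newton's method asks for a correction $V$ with
\begin{equation}\label{newton}
LV=0,\qquad \partial_\mu X\cdot\partial_\nu V+\partial_\nu X\cdot\partial_\mu V\equiv h_{\mu\nu},\qquad h=g-g_X .
\end{equation}

Introduce an independent covector $Y$, specified by the pairs $J_lY$ with $l<r$ and by $J_lY=0$ for $l\ge r$. Put
$$
e=2\,\partial\odot Y-2\,\partial\partial X\cdot V-h .
$$
For the unknowns $J_0V$ and $J_0Y,\dots,J_{r-1}Y$, with $LV=0$, consider the system
\begin{equation}\label{A}
J_0(Y-\partial X\cdot V)=0,\qquad J_le=0\quad(0\le l<r).
\end{equation}
In it {\it we omit the four components $0\mu$ of the second member of $J_{r-1}e$.} There are $2(N+4)+8r=20r+4$ unknown functions and $8+20r-4$ equations, so the system is square.

{\it Every solution of (\ref{A}) solves (\ref{newton}).} Indeed, (\ref{A}) gives $e\equiv2t^k\,dt\odot Z$ for some covector $Z$. Subtracting $t^{k+1}Z/(k+1)$ from $Y$, we obtain $e\equiv0$ without changing $J_0Y$. For $Y'=Y-\partial X\cdot V$ this means
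$$
2\partial_{(\mu}Y'_{\nu)}+\partial_\mu X\cdot\partial_\nu V+\partial_\nu X\cdot\partial_\mu V-h_{\mu\nu}\equiv0 .
$$
Apply $B$. By (\ref{B1}) and $B(h)=0$ we get $B(2\partial\odot Y')=O(t^k)$. By (\ref{B2}) this is a non-characteristic second-order equation for $Y'$, and $J_0Y'=0$. Hence $Y'=O(t^{k+2})$, and (\ref{newton}) follows.

Next we examine the orders in (\ref{A}). Consider any square system $\sum_j\cA_{ij}W_j=F_i$ on $\Sigma$. Give the unknowns nonnegative integer {\it weights} $n_j$ and the equations nonnegative integer weights $n_i'$. We call the system {\it balanced} if ${\rm ord}\,\cA_{ij}\le n_j-n_i'$, a negative order meaning the zero operator. Its {\it symbol} is the matrix of the coefficients of $\partial_1^{\,n_j-n_i'}$ at $p$. A pair has weight $n$ if its members have weights $n$ and $n-1$. We write the symbol variables of a pair as
$$
(f^++f^-,\ \omega_+f^++\omega_-f^-).
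$$

Two rules will be used. In them $A$ is a differential operator of order $n$ in all four variables.

1. {\it Elimination of $\partial_t^2$ by means of $L$.} The pair $J_0(Af)$ is a sum of differential expressions in the pairs $J_if$ with $2i\le n+1$. The $i$-th expression lowers the weight by at most $n-2i$. The symbol of the term $i=0$ multiplies $f^\pm$ by the value at $(p,\zeta_\pm)$ of the principal symbol of $A$.

2. {\it Commutation.} We have
$$
L^lA=\sum_{j=0}^l\binom lj({\rm ad}_L^jA)\,L^{l-j},\qquad {\rm ord}\,({\rm ad}_L^jA)\le n+j .
$$
For $\eps=0$, the operator $L$ commutes with $\partial_\mu$. In that case, for multiplication by a function $c$, the symbol of order $j$ of ${\rm ad}^j_Lc$ at a covector $\zeta$ is $(2\cS_0^{\mu\nu}\zeta_\mu\partial_\nu)^jc$.

Put $d=k+1$ and assign weights as follows:
$$
\begin{array}{lll}
\mbox{unknowns:}& J_0V:\ d,& J_lY:\ d+1-l;\\[2pt]
\mbox{equations:}& J_0(Y-\partial X\cdot V):\ d,\quad& J_le:\ d-l .
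\end{array}
$$
Since $LV=0$, we have $L^l(cV)=({\rm ad}_L^lc)V$, which has order at most $l$ in $V$. In $J_l(\partial\odot Y)$ the pair $J_{l-j+i}Y$ occurs with a loss of weight at most $j+1-2i$. The resulting weight is at least $d-l+i$. So {\it the system (\ref{A}) is balanced for all $U$ and all small $\eps$}, and the terms with $i>0$ do not enter its symbol.

Let us find the kernel of the symbol for $\eps=0$, $X=X_0$. Denote by $V_i^\pm$ the part of $V^\pm$ in the space of the curve $\gamma_i$. Up to a factor 2, the symbol variables of $J_le$ are
\begin{equation}\label{H}
H_l^\pm=\zeta_\pm\odot Y_l^\pm-\delta\sum_{i=1}^6(z_i^\pm)^l\,\bigl(\gamma_i^{(l+2)}(0)\cdot V_i^\pm\bigr)\,a_i^2 .
\end{equation}

For $l\le r-2$ the equations are $H_l^\pm=0$. By Lemma \ref{dir}(a),(b) they give $Y_l^\pm=0$ and $\gamma_i^{(l+2)}(0)\cdot V_i^\pm=0$. Lemma \ref{curve} now yields $V_5^\pm=V_6^\pm=0$.

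For $l=r-1$ we have $H^+_l=-H^-_l$, and the spatial part of $\omega_+H^+_l+\omega_-H^-_l$ vanishes. Hence $H_l^+=-H_l^-=dt\odot Z$. By Lemma \ref{dir}(c), $Y_{r-1}^\pm=0$ and $\gamma_i^{(r+1)}(0)\cdot V_i^\pm=0$ for $i\le4$. Lemma \ref{curve} yields $V_1^\pm=\dots=V_4^\pm=0$.

Finally, the first equation in (\ref{A}) has symbol $\partial X_0(0)\cdot V^\pm=0$, which removes the $M_{1,3}$-part of $V^\pm$. Thus {\it the symbol of (\ref{A}) is invertible at the flat plate.}

\section{Convergence conditions}\label{conv}

The passage to the nonlinear problem will be needed twice, so we state it in general form.

\begin{lemma}\label{nm}
Let $\cE_\eps(U)$ be a differential expression on $\Sigma$, of degree at most two in $U$, with coefficients analytic in $(x,\eps)$. Let $\cE_0(U_0)=0$ for an analytic $U_0$. Suppose that for all $U$ and small $\eps$ a solution $V$ of $\cE_\eps'(U)V=-\cE_\eps(U)$ is obtained in two steps:

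{\rm 1)} take any solution $W$ of a balanced square system $\cA_\eps(U)W=F$, whose right-hand sides are zeros or components of $-\cE_\eps(U)$;

{\rm 2)} apply a linear differential operator to $W$.

\noindent Suppose that the coefficients of both operators are polynomials in finitely many derivatives of $U$, analytic in $(x,\eps)$, and that the symbol of $\cA_0(U_0)$ is invertible. Then for small $\eps$ the equation $\cE_\eps(U)=0$ has an analytic solution near $p$, and each derivative of this solution at $p$ tends to that of $U_0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
For $\rho=(\eta R,R,R)$, with $0<\eta\le1$, and an integer $n\ge0$, put
$$
\|f\|_{R,n}=\sum_\alpha|\partial^\alpha f(0)|\,\frac{\rho^\alpha(1+|\alpha|)^n}{|\alpha|!}.
$$
A series with finite norm converges near $p$, and every analytic germ has finite norm for small $R$. The norm is submultiplicative, because $\binom\alpha\beta\le\binom{|\alpha|}{|\beta|}$.

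Let $E_n$ be the Banach space with norm $\rho_1^{-n}\|\cdot\|_{R,n}$, and let $\partial_1^{-1}$ be integration from $x^1=0$. Comparison of coefficients gives the following bounds for operator norms:
$$
\begin{array}{llll}
\partial_1:E_n\to E_{n-1}&\le1,\qquad&\partial_2,\partial_3:E_n\to E_{n-1}&\le\eta,\\
\partial_1^{-1}:E_{n-1}\to E_n&\le2^n,&{\rm id}:E_n\to E_{n-1}&\le\rho_1 .
\end{array}
$$

Let $(\pi_{ij})$ be the symbol of $\cA_0(U_0)$. Define
$$
(\cA_*)_{ij}=\pi_{ij}\,\partial_1^{\,n_j-n_i'},\qquad
{\cal G}_{ji}=(\pi^{-1})_{ji}\,\partial_1^{\,n_i'-n_j}.
$$
We have $\partial_1^{\,n}\partial_1^{\,n'}=\partial_1^{\,n+n'}$ for $n\ge0$ and any integer $n'$. Therefore $\cA_*{\cal G}=1$. The operator ${\cal G}:\bigoplus E_{n'_i}\to\bigoplus E_{n_j}$ is bounded independently of $R$ and $\eta$.

The difference $\cA_0(U_0)-\cA_*$ consists of three kinds of terms:

-- terms of top order with constant coefficients which contain $\partial_2$ or $\partial_3$;

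-- terms of top order whose coefficients vanish at $p$;

-- terms of lower order.

\noindent The first kind has norm $O(\eta)$, and the norms of the other two tend to zero with $R$. Fix first $\eta$ and then $R_0$, so that $\|\cA_0(U_0){\cal G}-1\|\le1/4$ for $R\le R_0$ and all given analytic coefficients have finite norms.

Fix a large $n$. If $R_0/2\le R\le R_0$ and $|\eps|+\|U-U_0\|_{R,n}$ is small, then $\|\cA_\eps(U){\cal G}-1\|\le1/2$. So ${\cal G}(\cA_\eps(U){\cal G})^{-1}$ is a uniformly bounded right inverse of $\cA_\eps(U)$. We also have the Cauchy estimates
$$
\|\partial^\beta f\|_{R',n}\le C(R-R')^{-n-|\beta|}\|f\|_{R,0},\qquad R_0/2\le R'<R\le R_0 .
$$

Put $R_\nu=R_0(1+2^{-\nu})/2$, and let $U_{\nu+1}=U_\nu+V_\nu$ be the Newton iterates, starting from $U_0$. Write $e_\nu=\|\cE_\eps(U_\nu)\|_{R_\nu,0}$. Use the right inverse at the radius $(R_\nu+R_{\nu+1})/2$. Note that $\cE_\eps(U_{\nu+1})$ is the quadratic part of $\cE_\eps$ evaluated at $V_\nu$. As long as $U_\nu$ stays in the above neighbourhood, we get, with fixed $C$ and $c$,
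$$
\|V_\nu\|_{R_{\nu+1},n}\le C2^{c\nu}e_\nu,\qquad e_{\nu+1}\le C2^{2c\nu}e_\nu^2 .
$$
Since $e_0=O(\eps)$, for small $\eps$ induction gives $e_\nu\le e_02^{-(2c+1)\nu}$ and $\sum\|V_\nu\|_{R_{\nu+1},n}\le2Ce_0$. So the iterates never leave the neighbourhood. They converge at the radius $R_0/2$ to a solution which is $O(\eps)$-close to $U_0$.
\end{proof}

\section{Exact equilibrium states}\label{exact}

By Sec.~\ref{lin}, Lemma \ref{nm} applies to (\ref{E}) with $U_0=J_0X_0$. The Cauchy--Kovalevskaya theorem for $L$ turns the resulting data into an analytic solution $X$ of (\ref{aux}). We now return to the original scale.

First we check that $\det M\ne0$ for this $X$. Its second fundamental form at $p$ is $\eps^{-1}\tilde K$, where, as $\eps\to0$, $\tilde K$ tends to
$$
\delta\sum_i\gamma_i''(0)\,a_i^2 .
$$
The vectors $\gamma_i''(0)$ are nonzero, mutually orthogonal and normal to $X_0$. By Lemma \ref{dir}(b) with $\zeta=dt$, the forms $\tilde K^m_\Sigma$ span all six dimensions of symmetric tensors on $\Sigma$. Since $Q$ is nondegenerate, the matrix $Q(\tilde K_\Sigma^m,\tilde K_\Sigma^n)$ has six eigenvalues $\kappa_j$ bounded away from zero, and its other eigenvalues vanish. By (\ref{M}), the eigenvalues of $M$ are $S^{00}$ and $S^{00}-b\eps^{-2}\kappa_j$. They are all nonzero for small $\eps$.

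The normal part of $LX=0$ is $S^{\mu\nu}K_{\mu\nu}=0$, with $S$ computed from $g$. Since $g_X\equiv g$, the pair $(X,q)$ satisfies the full equations (\ref{rt}) up to $O(t^{k-1})$.

Split $X=(X^\parallel,w)$ along the tangent and normal spaces at $p$. Keep the function $X^\parallel$ fixed, and regard (\ref{rt}) as a second-order system for $(w,q)$. Its first equation does not contain second derivatives of $q$, and $M$ is invertible. Together with condition 1) of admissibility, this allows us to solve the system for $\partial_t^2w$ and $\partial_t^2q$.

Let $(w',q')$ be its analytic solution with the Cauchy data of $(w,q)$. Comparing Taylor coefficients in $t$, we find $w'\equiv w$ and $q'\equiv q$. The new immersion $X'$ is regular, and
$$
g_{X'}\equiv g+2t^k\,dt\odot Z
$$
for some covector $Z$. The reparametrization $x^\mu\mapsto x^\mu-t^{k+1}Z^\mu/(k+1)$ removes the last term and preserves $q'\equiv q$. This proves Theorem \ref{th1}(i).

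\section{General values of the Poisson coefficient}\label{poisson}

We turn to Theorem \ref{th2}(i), where $k=4r-1$ and $N=6r$. The conditions $\mu\ne0$ and $\mu+2\lambda\neq0$ make Hooke's law invertible. Let $\cD_*$ be the strain corresponding to $\sigma_*$.

After the substitution $\xi,w\mapsto\eps\xi(x/\eps),\eps w(x/\eps)$, the auxiliary problem is
\begin{equation}\label{aux2}
\Box^2w^m=A_mw^m,\qquad \cD(\xi,w)\equiv\cD_*(\eps x),
\end{equation}
where
$$
A_m=\eps^2\frac{H_N}{D_m}\,\sigma_*^{\alpha\beta}(\eps x)\,\partial_\alpha\partial_\beta .
$$
We use the notation of Secs.~\ref{flat} and \ref{lin} with $\cS=\theta^{-1}$ and $L=\Box$. The unknown $U$ now consists of $J_0w$, $J_1w$ and the Taylor coefficients of $\xi$ up to $t^{k+1}$.

For $\eps=0$ a solution is
$$
w_0=\bigl(\gamma_i(a_i(x))\bigr)_{i=1}^6,\qquad 2\,\partial\odot\xi_0=2\cD_*(0)-\sum_i a_i^2,
$$
with all six curves in $\mathbb R^r$ and with $\xi_0$ linear.

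Write the Newton correction to $w$ as $V$, where $\Box^2V^m=A_mV^m$. Write the correction to $\xi$ as $Y-\partial w\cdot V$. The linearized problem is then exactly
\begin{equation}\label{A2}
J_l\bigl(2\,\partial\odot Y-2\,\partial\partial w\cdot V-h\bigr)=0\quad(0\le l<2r),\qquad h=2\cD_*-2\cD .
\end{equation}
Its unknowns are $J_0V$, $J_1V$ and the $J_lY$ with $l<2r$. There are $4N+16r=40r$ unknown functions and as many equations. Give $J_1V$ the weight $d-1$, and keep the other weights as before.

For $n\ge2$, apply the two rules of Sec.~\ref{lin} to $\Box^nV^m=\Box^{n-2}A_mV^m$. They express $J_nV$ through the pairs $J_{n-2-j+i}V$, of index less than $n$, with loss of weight at most $2+j-2i$. By induction, $J_nV$ is a balanced expression of weight $d-n$ in $J_0V$ and $J_1V$, and it vanishes for $\eps=0$. Applying the same rules to $\Box^l(cV)$, we see that (\ref{A2}) is balanced.

Let $\tilde V^\pm$ be the symbol variables of $J_1V$. At $\eps=0$, $w=w_0$, the kernel of the symbol is given by
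$$
\zeta_\pm\odot Y_l^\pm=\sum_{i=1}^6\frac{d^lF_i^\pm}{du^l}(0)\,a_i^2,\qquad
F_i^\pm(u)=\gamma_i''(z_i^\pm u)\cdot\bigl(V_i^\pm+u\tilde V_i^\pm\bigr).
$$
By Lemma \ref{dir}(b), all $Y_l^\pm$ vanish and each $F_i^\pm$ has a zero of order at least $2r$ at $u=0$. Lemma \ref{dir}(a) and the second Wronskian in Lemma \ref{curve} give $V^\pm=\tilde V^\pm=0$. Hence Lemma \ref{nm} provides an analytic solution of (\ref{aux2}), in which $\xi$ may be taken polynomial in $t$.

In the original scale this solution satisfies the first equation of (\ref{kok}) up to $O(t^{k+1})$, and the second up to $O(t^k)$. Since $\mu$, $\lambda+2\mu$ and $D_m$ are nonzero, (\ref{kok}) is a Cauchy--Kovalevskaya system for $\partial_t^4w$ and $\partial_t^2\xi$. Its exact solution with the same Cauchy data differs from ours by $O(t^{k+2})$. So it has $\sigma\equiv\sigma_*$, and Theorem \ref{th2}(i) is proved.

\section{Necessary conditions}\label{nec}

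The lower bounds rest on a count of Taylor coefficients. Suppose that $n_1$ functions on $\Sigma$ are smooth differential expressions, of order at most $d_0$, in $n_2<n_1$ other functions. Then their $n$-jets at $p$ lie in a smooth image of a manifold of dimension $n_2\binom{n+d_0+3}{3}$. For large $n$ this is less than $n_1\binom{n+3}3$, so the image has measure zero. The same holds for a countable family of such expressions.

For Theorem \ref{th1}(ii), take $g$ in Gaussian form, $g=-dt^2+g_\Sigma(t)$. The Taylor coefficients of $g_\Sigma$ up to $t^k$ are $6(k+1)$ arbitrary functions on $\Sigma$. Admissibility is an open condition on their jets. It is satisfied by the flat metric if $\tau\ne0$, and by the de Sitter metric if $\tau=0$.

Let $X$ be a regular solution with $g_X\equiv g$. The Gaussian coordinates of $g_X$ differ from the given ones by $O(t^{k+2})$, so we may use them. In these coordinates $\partial_t^2X=K_{00}$. By regularity, (\ref{rt}) expresses $K_{00}$ smoothly through $\partial X$ and $\partial\partial_jX$. Hence all time derivatives of $X$ on $\Sigma$ are determined by two sets of data:

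-- the $N+4$ functions $X|_\Sigma$;

-- the unit vector $\partial_tX|_\Sigma$, orthogonal to $\Sigma$, which amounts to $N$ functions in one of countably many charts.

\noindent If $N\le3k$, then $2N+4<6(k+1)$. Therefore almost every admissible jet of sufficiently high order is not attained, and a polynomial metric with such a jet proves Theorem \ref{th1}(ii).

For Theorem \ref{th2}(ii), note that a conserved $\sigma_*$ is freely specified to order $k$ by $6(k+1)+4$ functions. These are the Taylor coefficients of its spatial components and the values of $\sigma_*^{0\mu}$ on $\Sigma$. A solution of (\ref{kok}) has $4N+8$ Cauchy data, which determine all its time derivatives. This number is the smaller one when $N<(3k+1)/2$, and the statement follows.

The indefiniteness of $S$ in Theorem \ref{th1} cannot be dropped. From (\ref{gauss}) and (\ref{rt}),
$$
S^{\mu\nu}R_{\mu\alpha\nu\beta}v^\alpha v^\beta=-S^{\mu\nu}(K_{\mu\alpha}v^\alpha)\cdot(K_{\nu\beta}v^\beta).
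$$
If $S$ is definite, the right-hand side has a fixed sign for every $N$. Choose an orthonormal frame in which $S={\rm diag}(s_0,\dots,s_3)$. Add to the curvature at $p$ a purely electric Weyl tensor with eigenvalues $(2c,-c,-c)$. This leaves $S(p)$ unchanged. For $v=e_1$ it changes the left-hand side by $c(2s_0+s_2+s_3)$, which can be made arbitrarily large of either sign. The resulting metric is not attained even to order $k=2$.

\section{Conclusion}

In \cite{kok2} the Einstein solutions were shown to form a subset of the equilibrium states. We have found that the stressed states fill an open set of jets of metrics, of any given order, and we have determined the number of dimensions this requires. Consequently, {\it a differential equation or inequality for the metric which holds in all equilibrium states for all $N$ holds for all admissible metrics.} In the language of embedding theory, the additional matter has no equation of state independent of $N$.

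As an example, take $\tau=0$, $b\ne0$ and no matter. A Friedmann metric with positive total density and negative total pressure is then admissible, and so is every small analytic perturbation of it. An empty plate without a cosmological term imitates each of them locally to any prescribed order.

There is no conflict with \cite{bdb,wil}, because by (\ref{rt}) a stressed embedding is never free. Our result shows that freeness, or some other selection rule such as the constraints of \cite{pf}, is what carries the Einstein dynamics when $N$ is large.

The statements are local and analytic, and they concern a finite order of contact. We claim nothing about well-posedness for smooth data or about stability. For $b\neq0$ the lower bound is proved for regular states only. The exact least $N$ for even $k$ and for $k\le3$ in Theorem \ref{th1}, the remaining gap in Theorem \ref{th2}, and the case of degenerate stress remain open.

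\appendix
\section{Existence of the covectors $a_i$ and the curves $\gamma_i$}

\begin{proof}[Proof of Lemma \ref{dir}]
Each condition is the non-vanishing of polynomials in $a_1,\dots,a_6$. In (c) the polynomial is the determinant of 20 equations with 20 unknowns. The complex null cone of $\cS_0$ is irreducible, and its real points are Zariski dense in it because $\cS_0$ is indefinite. So it suffices to satisfy each condition separately by complex null covectors.

Condition (a) holds because the cone does not lie in a hyperplane. For (b), nondegeneracy of $\cS_0$ implies that the projection of the cone along $\zeta$ has dense image in $\mathbb C^3$. It remains to note that six general points of the projective plane lie on no conic.

For (c), complete $\zeta_\pm$ to a basis $\zeta_+,\zeta_-,e_1,e_2$ in which the null cone is $v_+v_-=v_1v_2$. Take
$$
a_i=y_i^2\,\zeta_++y_i^{-1}\zeta_-+e_1+y_ie_2\qquad(i=1,\dots,4)
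$$
with distinct nonzero $y_i$. Since $dt$ is a nonzero multiple of $\zeta_+-\zeta_-$, we may replace it by this difference. The components $e_1^2$, $e_1\odot e_2$, $e_2^2$ of the system give
$$
\sum_if_i^\pm y_i^{\,j}=0,\qquad j=0,1,2 .
$$
Let $Z_1,Z_2$ be the components of $Z$ along $e_1,e_2$. The components $\zeta_-\odot e_{1,2}$ of the equation with $Y^+$, and $\zeta_+\odot e_{1,2}$ of the equation with $Y^-$, give
\begin{align*}
-Z_1&=2\sum f_i^+y_i^{-1},& -Z_2&=2\sum f_i^+=0,\\
Z_1&=2\sum f_i^-y_i^2=0,& Z_2&=2\sum f_i^-y_i^3 .
\end{align*}
So each of $f^+$ and $f^-$ annihilates four consecutive powers of the $y_i$. By the Vandermonde determinant, $f^\pm=0$.

There remains $dt\odot Z=\zeta_+\odot Y^+=\zeta_-\odot Y^-$. A nonzero quadratic form cannot have three pairwise independent linear factors. Hence $Z=Y^\pm=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{curve}]
Choose rationally independent numbers $\nu_1,\dots,\nu_{n-1}$. Let $\gamma'$ be the unit vector with spherical angles $\nu_ju$:
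$$
\gamma'_j=\cos\nu_ju\prod_{i<j}\sin\nu_iu\quad(j<n),\qquad
\gamma_n'=\prod_{i<n}\sin\nu_iu .
$$
These are trigonometric polynomials without constant term. Their sets of frequencies are disjoint, except for the last two components, which are not proportional. So the components of $\gamma''$ are linearly independent.

A relation $f+uf_1=0$ between trigonometric polynomials forces $f=f_1=0$. Hence the components of $(\gamma'',u\gamma'')$ are independent as well.

The Wronskian of independent analytic functions does not vanish identically. We move the origin of $u$ to a point where both Wronskians are nonzero. This does not change the span of the components of $(\gamma'',u\gamma'')$.
\end{proof}

\end{document}
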